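\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}

\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}

\newcommand{\et}{\mathrm{et}}
\newcommand{\eo}{\mathrm{eo}}
\newcommand{\arb}{\mathrm{arb}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\x}{\underline{x}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title[Euler tours in convergent graph sequences]{Euler tours in Benjamini--Schramm convergent graph sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\et(G)$ be the number of Euler tours of an undirected graph $G$ on $v(G)$ vertices. We prove that $\frac{1}{v(G_n)}\ln \et(G_n)$ converges along every Benjamini--Schramm convergent sequence of connected Eulerian graphs. The proof rests on a circle theorem of Lee--Yang type. It also gives, for every $\varepsilon>0$, a deterministic polynomial time algorithm that approximates $\et(G)$ within a factor $e^{\varepsilon m}$ on all Eulerian graphs with $m$ edges.
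\end{abstract}

\maketitle

\section{Euler tours}

An Euler tour of a graph is a closed walk that uses every edge exactly once. We identify tours that differ only in their starting point or direction, and write $\et(G)$ for the number of tours of $G$. Our graphs are finite and loopless, and may have parallel edges. A graph is Eulerian if all its degrees are even and positive. Such a graph has a tour if and only if it is connected.

In a directed graph the tours are counted by a determinant. This is the BEST theorem of van Aardenne-Ehrenfest, de Bruijn, Smith and Tutte \cite{AB,ST}. The undirected problem is much harder. Brightwell and Winkler \cite{BW} proved that it is \#P-complete, and Ge and \v{S}tefankovi\v{c} \cite{GS} showed that it remains so for $4$-regular graphs. Tetali and Vempala \cite{TV} studied the Markov chain on tours given by the transformations of Kotzig \cite{Kot}, and Chebolu, Cryan and Martin \cite{CCM} counted tours exactly in graphs of bounded treewidth. McKay and Robinson \cite{MR} determined the asymptotic number of tours of complete graphs, and Isaev \cite{Isa} extended their result to dense graphs of large algebraic connectivity. Creed \cite{Creed} treated random regular graphs.

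This paper is about sparse graphs. If $d(v)$ denotes the degree of a vertex $v$, then every connected Eulerian graph satisfies the elementary bounds
\begin{equation}\label{eq:trivial}
\prod_{v\in V}(d(v)-2)!!\ \leq\ \et(G)\ \leq\ \prod_{v\in V}(d(v)-1)!!,
\end{equation}
see Lemma~\ref{lem:complete}. For instance, a connected $4$-regular graph on $v(G)$ vertices has between $2^{v(G)}$ and $3^{v(G)}$ tours. We ask whether the exponential growth rate is determined by the local structure of the graph. The following notion makes this precise.

\begin{Def}[Benjamini and Schramm \cite{BS}]
Let $(G_n)_n$ be a sequence of graphs whose degrees are bounded by a common constant $\Delta$. It is \emph{Benjamini--Schramm convergent} if, for every $r$, the isomorphism type of the rooted ball of radius $r$ around a uniform random vertex of $G_n$ converges in distribution.
\end{Def}

A bounded parameter that converges along all such sequences is called \emph{estimable}. By a theorem of Elek \cite{Elek}, this means that it can be approximated by inspecting a bounded number of random balls of bounded radius. The normalized logarithm of the number of spanning trees is estimable on connected graphs by the work of Lyons \cite{Lyons}. The same holds for the number of matchings, but it fails for perfect matchings, even on regular bipartite graphs \cite{ACFK}. The result closest to ours concerns the number $\eo(G)$ of Eulerian orientations.

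\begin{Th}[Bencs, Borb\'enyi and Csikv\'ari \cite{BBC}]\label{th:BBC}
The sequence $\frac{1}{v(G_n)}\ln\eo(G_n)$ converges whenever $(G_n)_n$ is a Benjamini--Schramm convergent sequence of Eulerian graphs.
\end{Th}

As far as we know, the corresponding question for Euler tours has remained open. Our main theorem answers it.

\begin{Th}\label{th:main}
Let $(G_n)_n$ be a Benjamini--Schramm convergent sequence of connected Eulerian graphs. Then the limit
$$\lim_{n\to\infty}\frac{1}{v(G_n)}\ln \et(G_n)$$
exists.
\end{Th}

Two sequences with the same limiting ball distributions can be interleaved, so they have the same growth rate. For example, toroidal grids and Aztec diamonds give the same constant. The theorem needs no assumption on girth, expansion or amenability. It does not follow formally from Theorem~\ref{th:BBC}: both $\et(G)$ and $\eo(G)$ can be read off from the circuit partition polynomial, but we will see in Section~\ref{sec:wrong} that other evaluations of this polynomial at positive points are not estimable.

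The proof also has an algorithmic consequence, and this one needs no bound on the degrees.

\begin{Th}\label{th:alg}
There is a deterministic algorithm which, given $0<\varepsilon<1$ and a connected Eulerian graph $G$ with $m$ edges, computes $\ln\et(G)$ with additive error at most $\varepsilon m$ in time $m^{O(\varepsilon^{-6})}$.
\end{Th}

Suppressing or inserting vertices of degree $2$ does not change $\et(G)$, and \eqref{eq:trivial} gives $\et(G)\geq 2^{m/2}$ if all degrees are at least $4$. So Theorem~\ref{th:alg} is a deterministic polynomial time approximation scheme for $\ln \et(G)$. The deterministic estimates for general graphs that we know of, such as \eqref{eq:trivial} or the algorithm of Anari, Oveis Gharan and Vinzant \cite{AOV} for common bases of two matroids, lose a factor $e^{cm}$ with a fixed $c>0$. (By the BEST theorem, $\et(G)$ is an explicit multiple of the number of common bases of a cographic matroid with doubled elements and a partition matroid.) We do not obtain a $(1+\varepsilon)$-approximation of $\et(G)$ itself, and we claim no improvement over randomized algorithms.

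\section{Proof strategy and preliminaries}

We follow the plan of \cite{BBC}. There, a gauge transformation turns $\eo(G)$ into the value at $1$ of a polynomial $P_G(u)$ whose zeros lie on the unit circle. This gives convergence for $u<1$, and a separate continuity argument reaches $u=1$.

By the BEST theorem, counting tours amounts to counting pairs formed by an Eulerian orientation and a spanning arborescence in it. We relax both parts. The balance condition is softened by the parameter $u$ of \cite{BBC}, and the arborescence is replaced by a rooted forest with weight $t$ on each arc. This gives a polynomial $Q_G(u,t)$ with $Q_G(u,0)=P_G(u)$. We show that the circle theorem survives for every $t\geq 0$, and deduce convergence for $u<1$ and $t<\infty$. The tours sit at the corner $u=1$, $t=\infty$. The continuity argument of \cite{BBC} uses that the terms of $P_G$ are non-negative. Our expansion has signs, so we use instead that a decomposition of the edges into few trails is close to an Euler tour.

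Throughout, $G=(V,E)$ is a connected Eulerian graph with $m$ edges. Note that $v(G)\leq m$.

\subsection{Transition systems and forests}

Every edge consists of two \emph{half-edges}, one at each endpoint. A \emph{transition system} $\T$ consists of a pairing of the half-edges at each vertex. Following the pairs decomposes $E$ into closed trails, and we write $c(\T)$ for their number. There are $\prod_v(d(v)-1)!!$ transition systems, and the Euler tours are those with $c(\T)=1$.

A \emph{forest} of a directed graph is a set $F$ of arcs that contains no directed cycle and in which every vertex is the tail of at most one arc. The vertices that are not tails are its \emph{roots}. A forest whose only root is $g$ is an \emph{arborescence towards $g$}, and $\arb_g$ denotes the number of these. We use two classical results.

\begin{Th}[BEST theorem \cite{AB,ST}]\label{th:BEST}
Consider a connected directed graph in which the in-degree of every vertex $v$ equals its out-degree $d^+(v)$. For any vertex $g$, the number of directed Euler tours, counted as cyclic sequences of arcs, is $\arb_g\prod_{v}(d^+(v)-1)!$.
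\end{Th}

\begin{Th}[Matrix-forest theorem, see \cite{Cha}]\label{th:forest}
Give the vertices of a directed graph complex weights $y_v$, and its arcs complex weights $\omega_a$. If $\mathbf e_v$ denotes the standard basis vectors, then
$$\det\Bigg(\operatorname{diag}(y_v)+\sum_{a=(v,w)}\omega_a\,\mathbf e_v(\mathbf e_v-\mathbf e_w)^T\Bigg)=\sum_{F\text{ forest}}\ \prod_{a\in F}\omega_a\prod_{v\text{ root of }F}y_v.$$
\end{Th}

Set $K(G)=\prod_{v\in V}(d(v)/2-1)!$. A tour can be traversed in two directions, so Theorem~\ref{th:BEST} gives
\begin{equation}\label{eq:BEST}
2\,\et(G)=K(G)\sum_{O\text{ Eulerian}}\arb_g(O)
\end{equation}
for every vertex $g$. This identity is also the starting point of \cite{MR,Isa}.

\subsection{The polynomial $Q_G$ and its gauge transform}

A \emph{state} assigns a sign $\sigma_h=\pm1$ to every half-edge $h$, where $+1$ means that $h$ points away from its vertex. Orientations of $G$ are the states that have opposite signs on the two halves of every edge. A state is \emph{balanced} if the signs sum to zero at every vertex. For a set $S$ of half-edges we write $\sigma_S=\prod_{h\in S}\sigma_h$.

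Let $d$ be even. Take $d$ signs, $k$ of which are positive, and change each of them independently with probability $p=\frac{1-u}{2}$. Let $b_{d,k}(u)$ be the probability that the new signs sum to zero. It is a polynomial in $u$ of degree at most $d$, and we use it for all complex $u$.

\begin{Def}
Let
$$Q_G(u,t)=\sum_{(O,F)}t^{|F|}\prod_{v\in V}b_{d(v),\,d^+_O(v)}(u),$$
where $O$ runs over all orientations of $G$, and $F$ runs over the forests of $O$.
\end{Def}

We need two descriptions of $b_{d,k}$. The first involves the gauge weights of Borb\'enyi and Csikv\'ari \cite{BC}, on which \cite{BBC} is built:
$$s_{d,j}=\frac{\binom{d}{d/2}\binom{d/2}{j/2}}{2^{d/2}\binom{d}{j}}\quad\text{for even $j$},\qquad s_{d,j}=0\quad\text{for odd $j$}.$$
The second involves the elementary symmetric polynomials $e_k$ in $d$ variables.

\begin{Lemma}\label{lem:b}
{\rm (a)} If exactly $k$ of the signs $\sigma_1,\dots,\sigma_d$ are positive, then
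$$b_{d,k}(u)=2^{-d/2}\sum_{S\subseteq\{1,\dots,d\}}s_{d,|S|}\,(iu)^{|S|}\sigma_S.$$
{\rm (b)} Let $u\neq\pm1$ and $a=\frac{1-u}{1+u}$. Then
$$b_{d,k}(u)=\binom{d}{d/2}\left(\frac{1-u^2}{4}\right)^{d/2}\frac{e_k(a,\dots,a,a^{-1},\dots,a^{-1})}{\binom dk},$$
where each of $a$ and $a^{-1}$ appears $d/2$ times.
\end{Lemma}

\begin{proof}
(a) The average of $\sigma_S$ over the sign vectors with sum zero is the coefficient of $y^{|S|}$ in $(1-y^2)^{d/2}$, divided by $\binom{d}{|S|}$. So the Fourier coefficient at $S$ of the indicator function of these vectors is $2^{-d/2}i^{|S|}s_{d,|S|}$. The random changes multiply the expectation of $\sigma_S$ by $u^{|S|}$.

(b) The probability of moving from one sign vector to another is symmetric in the two vectors. Hence $\binom dk b_{d,k}(u)$ equals $\binom d{d/2}$ times the probability that a given vector with sum zero ends up with $k$ positive signs. That probability is the coefficient of $y^k$ in
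$$\big(p+(1-p)y\big)^{d/2}\big(1-p+py\big)^{d/2}=\left(\frac{1-u^2}{4}\right)^{d/2}(1+a^{-1}y)^{d/2}(1+ay)^{d/2}.\qedhere$$
\end{proof}

Let us substitute part (a) into the definition of $Q_G$. A given forest $F$ is contained in $2^{m-|F|}$ orientations, and we let $\chi(F,S)$ be the average of $\sigma_S$ over them. Then
\begin{equation}\label{eq:gauge}
Q_G(u,t)=\sum_{F}\sum_{S}\left(\frac t2\right)^{|F|}(iu)^{|S|}\,\chi(F,S)\prod_{v\in V}s_{d(v),|S_v|}.
\end{equation}
Here $F$ runs over the oriented edge sets of $G$ that are forests, $S$ runs over all sets of half-edges, and $S_v$ is the part of $S$ at $v$. The number $\chi(F,S)$ is a product over the edges. An edge of $F$ contributes the signs of its halves that lie in $S$. Any other edge contributes $1$, $0$ or $-1$ according as it has zero, one or two halves in $S$. In particular,
$$Q_G(u,0)=\sum_{A\subseteq E}u^{2|A|}\prod_{v\in V}s_{d(v),d_A(v)},$$
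where $d_A(v)$ is the degree of $v$ in $(V,A)$. This is the polynomial $P_G(u)$ of \cite{BBC}.

\begin{Ex}
For the triangle we have
$$Q_{K_3}(u,t)=(1+3t)(1+u^6)+\frac{3t^2}{4}\left(3+u^2+u^4+3u^6\right).$$
The coefficient of $t^2$ in $Q_{K_3}(1,t)$ is $6$. It counts the arborescences, with all three choices of the root, in the two cyclic orientations.
\end{Ex}

\subsection{A Lee--Yang-type theorem}

The circle theorem for $P_G$ is derived in \cite{BBC} from a theorem of Wagner \cite{Wag}. The forest constraint is not a product of vertex weights, so we go back to the tool behind Wagner's theorem.

\begin{Th}[Grace--Walsh--Szeg\H{o}, see \cite{RS}]\label{th:GWS}
Let $f(x_1,\dots,x_d)$ be a symmetric polynomial of degree at most one in each variable, and let $\mathcal D\subset\mathbb C$ be a closed disc. For any $x_1,\dots,x_d\in\mathcal D$ there is an $x\in\mathcal D$ with $f(x_1,\dots,x_d)=f(x,\dots,x)$.
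\end{Th}

We combine it with the positivity argument that gives the half-plane property of spanning tree polynomials \cite{COSW}.

\begin{Th}\label{th:circle}
{\rm (a)} Let $0<\varrho<1$ and $\kappa=\frac{1-\varrho}{1+\varrho}$, and let $\Delta$ bound the degrees of $G$. If $|u|\leq\varrho$ and the distance of $t$ from $[0,\infty)$ is less than $\kappa^2/\Delta$, then $Q_G(u,t)\neq0$.

{\rm (b)} For every real $t\geq0$, all zeros of $u\mapsto Q_G(u,t)$ lie on the unit circle.
\end{Th}

\begin{proof}
Introduce a variable $x_v$ for each vertex, and let
$$R(\x)=\sum_{(O,F)}t^{|F|}\prod_{v\in V}x_v^{d^+_O(v)}=\sum_Ft^{|F|}\prod_{v\text{ not a root}}x_v\prod_{vw\in E\setminus F}(x_v+x_w).$$
This polynomial is homogeneous of degree $m$, and its degree in $x_v$ is at most $d(v)$. Let $L(\x)$ be the Laplacian matrix of $G$ with weight $1/(x_v+x_w)$ on the edge $vw$. We apply Theorem~\ref{th:forest} to the directed graph that contains every edge of $G$ in both directions, and obtain
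$$R(\x)=\prod_{v\in V}x_v\prod_{vw\in E}(x_v+x_w)\cdot\det\big(\operatorname{diag}(1/x_v)+tL(\x)\big).$$

Let $\mathcal D=\{\frac{1-z}{1+z}:|z|\leq\varrho\}$. This is a closed disc that is invariant under $x\mapsto1/x$, and all its points have real part at least $\kappa$. Suppose that every $x_v$ lies in $\mathcal D$. For $\xi\in\mathbb C^V$ the number
$$\xi^*L(\x)\xi=\sum_{vw\in E}\frac{|\xi_v-\xi_w|^2}{x_v+x_w}$$
has non-negative real part, and its modulus is at most $\Delta\|\xi\|^2/\kappa$. Write $t=t_0+\eta$ with $t_0\geq0$ and $|\eta|<\kappa^2/\Delta$. For $\xi\neq0$ we get
$$\re\ \xi^*\big(\operatorname{diag}(1/x_v)+tL(\x)\big)\xi\geq\left(\kappa-\frac{|\eta|\Delta}{\kappa}\right)\|\xi\|^2>0.$$
So the matrix is invertible, and $R$ has no zero in $\mathcal D^V$.

Let $\widehat R$ be obtained from $R$ by replacing every power $x_v^k$ with $e_k(x_{v,1},\dots,x_{v,d(v)})/\binom{d(v)}k$. Applying Theorem~\ref{th:GWS} at one vertex after another, we see that $\widehat R\neq0$ whenever all its variables lie in $\mathcal D$. By Lemma~\ref{lem:b}(b), for $u\neq\pm1$ we have
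\begin{equation}\label{eq:polar}
Q_G(u,t)=\left(\frac{1-u^2}4\right)^{m}\prod_{v\in V}\binom{d(v)}{d(v)/2}\cdot\widehat R,
\end{equation}
where half of the variables at each vertex are set to $a=\frac{1-u}{1+u}$ and the other half to $a^{-1}$. If $|u|\leq\varrho$, then $a,a^{-1}\in\mathcal D$. This proves (a).

For $t\geq0$, part (a) excludes zeros with $|u|<1$. Replacing $u$ by $1/u$ changes the sign of $a$. Since $\widehat R$ is homogeneous, \eqref{eq:polar} also excludes zeros with $|u|>1$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}

We first prove convergence for fixed $u$ and $t$, and then compare $Q_G(u,t)$ with $\et(G)$ near the corner.

\subsection{Convergence away from the corner}

The argument in this subsection is of the type used in \cite{CF,BBC}.

\begin{Prop}\label{prop:conv}
Let $(G_n)_n$ be a Benjamini--Schramm convergent sequence of connected Eulerian graphs. For all $0\leq u<1$ and $t\geq0$, the sequence $\frac1{v(G_n)}\ln Q_{G_n}(u,t)$ converges.
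\end{Prop}

\begin{proof}
We have $Q_G(0,0)=\prod_vs_{d(v),0}\geq1$. This depends only on the degrees, so $\frac1{v(G_n)}\ln Q_{G_n}(0,0)$ converges.

Next we show that the Taylor coefficients of $\ln\big(Q_G(u,t)/Q_G(0,0)\big)$ at the origin are local. The \emph{support} of a pair $(F,S)$ in \eqref{eq:gauge} is the subgraph formed by the edges that belong to $F$ or have a half in $S$. After division by $Q_G(0,0)$, the term of $(F,S)$ factors over the components of its support, and so does the condition that $F$ be a forest. Therefore
$$\frac{Q_G(u,t)}{Q_G(0,0)}=\sum_{\{\gamma_1,\dots,\gamma_\ell\}}\ \prod_{j=1}^\ell w(\gamma_j),$$
where the sum runs over the families of pairwise vertex-disjoint connected subgraphs, each with at least one edge. The weight $w(\gamma)$ is a polynomial in $u$ and $t$ determined by $\gamma$ and the degrees in $G$ of its vertices. The total degree of each of its monomials is at least the number of edges of $\gamma$.

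By the Mayer expansion (see \cite{SS}), the logarithm of such a sum is the formal series
$$\sum_{\ell\geq1}\frac1{\ell!}\sum_{\gamma_1,\dots,\gamma_\ell}\varphi(\gamma_1,\dots,\gamma_\ell)\prod_{j=1}^\ell w(\gamma_j).$$
Here $\varphi$ depends only on which of the $\gamma_j$ intersect, and it vanishes unless their union is connected. A term that contributes to the coefficient of $u^jt^k$ has a union with at most $j+k$ edges. Share its contribution equally among the vertices of this union. The coefficient then becomes a sum over $v\in V$ of a fixed function of the ball of radius $j+k+1$ around $v$. So for $G=G_n$ it converges after division by $v(G_n)$.

Now fix $0<\varrho<1$, and let $\Delta$ bound the degrees of all $G_n$. With $\kappa$ as in Theorem~\ref{th:circle}, consider the convex domain
$$\Omega=\big\{(u,t)\in\mathbb C^2:\ |u|<\varrho,\ \operatorname{dist}(t,[0,\infty))<\kappa^2/\Delta\big\}.$$
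Since $Q_{G_n}$ has no zero in $\Omega$, there is a holomorphic branch
$$f_n(u,t)=\left(\frac{Q_{G_n}(u,t)}{Q_{G_n}(0,0)}\right)^{1/v(G_n)}$$
on $\Omega$ with $f_n(0,0)=1$. For $|u|\leq1$ we have $|b_{d,k}(u)|\leq2^d$, and hence $|Q_G(u,t)|\leq 8^m(1+|t|)^m$. So the $f_n$ are uniformly bounded on compact subsets of $\Omega$. We have just seen that their Taylor coefficients at the origin converge. By Montel's theorem and the identity theorem, they converge locally uniformly on $\Omega$. The limit equals $1$ at the origin, so by Hurwitz's theorem it has no zero. Thus $\ln|f_n|$ converges at every point of $\Omega$. As $\varrho<1$ was arbitrary, the proposition follows.
\end{proof}

\subsection{From few trails to one trail}

The next two lemmas use the merging of trails at a common vertex, which goes back to Kotzig \cite{Kot}.

\begin{Lemma}\label{lem:complete}
Let $U\subseteq V$, and fix the pairings at the vertices outside $U$. If they can be completed to an Euler tour, then they have at least $\prod_{v\in U}(d(v)-2)!!$ such completions.
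\end{Lemma}

\begin{proof}
We use induction on $|U|$, the case $U=\emptyset$ being trivial. Take a completion that is a tour, and a vertex $v\in U$. Cutting the tour at $v$ gives $d(v)/2$ trails from $v$ to itself. Exactly $(d(v)-2)!!$ pairings at $v$ join them into a single closed trail. For each of these pairings, apply the induction hypothesis to $U\setminus\{v\}$.
\end{proof}

The case $U=V$ is the lower bound in \eqref{eq:trivial}. Let $N_k(G)$ be the number of transition systems with at most $k$ closed trails.

\begin{Lemma}\label{lem:merge}
For all $k\geq1$ and $0<\delta\leq1$ we have $N_k(G)\leq\delta^{-k}e^{2\delta m}\,\et(G)$.
\end{Lemma}

\begin{proof}
Since $G$ is connected, a transition system with more than one trail has two trails with a common vertex. They can be merged by changing the pairing at that vertex. So every system counted by $N_k(G)$ can be turned into a tour by changes on a set $U$ of at most $k$ vertices.

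Fix $U$, and group the transition systems according to their pairings outside $U$. Each group has $\prod_{v\in U}(d(v)-1)!!$ members. By Lemma~\ref{lem:complete}, a group that contains a tour contains at least $\prod_{v\in U}(d(v)-2)!!$ tours. Since $(d-1)!!\leq d\cdot(d-2)!!$, we obtain
$$\frac{N_k(G)}{\et(G)}\leq\sum_{|U|\leq k}\ \prod_{v\in U}d(v)\leq\delta^{-k}\prod_{v\in V}(1+\delta d(v))\leq\delta^{-k}e^{2\delta m}.\qedhere$$
\end{proof}

\subsection{Comparison near the corner}

The following estimate takes the place of the continuity argument of \cite{BBC}. It does not require a bound on the degrees.

\begin{Prop}\label{prop:compare}
Let $0<\delta\leq1/2$ and $p=\delta^5$. Then
$$p\,e^{-\delta m}\,\et(G)\ \leq\ K(G)\,p^{v(G)}\,Q_G(1-2p,\,1/p)\ \leq\ e^{12\delta m}\,\et(G).$$
\end{Prop}

\begin{proof}
Write $B$ for the set of roots of $F$, so that $|B|=v(G)-|F|$. By the definition of $b_{d,k}$,
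\begin{equation}\label{eq:triples}
p^{v(G)}Q_G(1-2p,1/p)=\sum_{(O,F,T)}p^{|B|+|T|}(1-p)^{2m-|T|},
\end{equation}
where $T$ runs over the sets of half-edges such that changing the signs of $O$ on $T$ gives a balanced state. We denote this state by $\tau$.

For the lower bound, keep only the terms in which $T=\emptyset$ and $B$ consists of one fixed vertex. By \eqref{eq:BEST} their sum is $2p(1-p)^{2m}\et(G)/K(G)$. Moreover, $(1-p)^{2m}\geq e^{-4pm}\geq e^{-\delta m}$.

For the upper bound, fix $B$ and $T$, and put $j=|B|+|T|\geq1$. Let $D_0$ be the set of edges that have a half in $T$. We also fix the set $F_0\subseteq D_0$ of those edges of $D_0$ that are used by $F$. There are at most $2^j$ choices for $F_0$. Let $M$ be the number of pairs $(O,F)$ consistent with $B$, $T$ and $F_0$. We will prove that
\begin{equation}\label{eq:M}
K(G)\,M\leq\delta^{-4j}e^{6\delta m}\,\et(G).
\end{equation}

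First we turn such a pair into an arborescence of a balanced directed graph. Let $B'$ consist of $B$ and of the tails of the arcs of $F$ on the edges of $F_0$. Then $|B'|\leq j$. At every vertex $v$ we select a half-edge $h(v)$ that is outgoing in $\tau$, as follows.
\begin{itemize}
\item If $v\notin B'$, then $h(v)$ is the initial half of the arc of $F$ that leaves $v$. This arc is not in $D_0$, so $h(v)$ is outgoing in $\tau$.
\item If $v\in B'$, then $h(v)$ is the first half-edge at $v$, in some fixed order, that is outgoing in $\tau$. It exists because $\tau$ is balanced.
\end{itemize}
Let $D$ consist of $D_0$ and of the edges that contain $h(v)$ for some $v\in B'$. Then $1\leq|D|\leq2j$, and $\tau$ has opposite signs on the two halves of every edge outside $D$.

Cut every edge of $D$ into its two halves, attach their free ends to a new vertex $g$, and direct everything according to $\tau$. Call the resulting directed graph $G_{D,\tau}$. Every $v\in V$ has in-degree and out-degree $d(v)/2$ in it, so $g$ is balanced as well. The arcs that begin with the half-edges $h(v)$ form an arborescence towards $g$. Indeed, starting from any vertex they follow $F$ until they enter a cut edge, and this happens at the latest at a root of $F$.

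The pair $(O,F)$ can be recovered from $(D,\tau)$ and this arborescence. The state $\tau$ and the set $T$ determine $O$, hence also the arcs of $F$ on $F_0$ and the set $B'$. The remaining arcs of $F$ are given by $h(v)$ for $v\notin B'$. Therefore
$$M\leq\sum_{(D,\tau)}\arb_g(G_{D,\tau}),$$
where the sum runs over the pairs $(D,\tau)$ that arise in this way.

Now consider the transition systems of $G$ that pair every incoming half-edge of $\tau$ with an outgoing one, and in which every closed trail contains an edge of $D$. Such a system splits $G_{D,\tau}$ into $d^+(g)$ directed trails from $g$ to $g$, which can be joined into a directed Euler tour in $(d^+(g)-1)!$ ways. Every directed Euler tour of $G_{D,\tau}$ arises exactly once. So by Theorem~\ref{th:BEST}, the number of these transition systems is $K(G)\,\arb_g(G_{D,\tau})$.

Each of these systems has at most $|D|\leq2j$ closed trails. Furthermore, $\tau$ is determined by the system, the set $D$, and the signs of $\tau$ on the $2|D|$ halves of the edges of $D$, because these signs propagate along the trails. Using Lemma~\ref{lem:merge} we get
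$$K(G)\,M\leq N_{2j}(G)\sum_{|D|\leq2j}4^{|D|}\leq\delta^{-2j}e^{2\delta m}\,\et(G)\cdot\delta^{-2j}(1+4\delta)^m,$$
and \eqref{eq:M} follows.

Finally, we sum over $F_0$, $B$ and $T$. Since $p=\delta^5$ and $v(G)\leq m$, the product of $K(G)$ and \eqref{eq:triples} is at most
$$e^{6\delta m}\,\et(G)\sum_{B,T}(2p\delta^{-4})^{|B|+|T|}\leq e^{6\delta m}(1+2\delta)^{v(G)+2m}\,\et(G)\leq e^{12\delta m}\,\et(G).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose that $v(G_n)$ is bounded along a subsequence. Then some finite graph occurs as a whole component in the limiting ball distribution with positive probability. As the $G_n$ are connected, all but finitely many of them are isomorphic to this graph, and there is nothing to prove. So we may assume that $v(G_n)\to\infty$.

Fix $0<\delta\leq1/2$ and $p=\delta^5$. The sequence
$$\frac1{v(G_n)}\ln\Big(K(G_n)\,p^{v(G_n)}\,Q_{G_n}(1-2p,1/p)\Big)$$
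converges, by Proposition~\ref{prop:conv} and the convergence of the degree distributions. Let $\ell_\delta$ be its limit. The graph $G_n$ has at most $\Delta v(G_n)/2$ edges, so Proposition~\ref{prop:compare} gives
$$\ell_\delta-6\Delta\delta\leq\liminf_{n\to\infty}\frac{\ln\et(G_n)}{v(G_n)}\leq\limsup_{n\to\infty}\frac{\ln\et(G_n)}{v(G_n)}\leq\ell_\delta+\frac{\Delta\delta}2.$$
Letting $\delta\to0$ shows that the lower and upper limits agree.
\end{proof}

\section{Proof of Theorem~\ref{th:alg}}

We evaluate $Q_G$ by the interpolation method of Barvinok \cite{Bar}. Let $\delta=1/\lceil20/\varepsilon\rceil$. If $m<\delta^{-2}$, we simply enumerate the transition systems, of which there are at most $(2m)^m$. So assume that $m\geq\delta^{-2}$, and put
$$p=\delta^5,\qquad u_0=1-2p,\qquad t=1/p.$$
We have $\ln(1/p)\leq5/\delta\leq5\delta m$. By Proposition~\ref{prop:compare}, the logarithm of $K(G)p^{v(G)}Q_G(u_0,t)$ is therefore within $12\delta m$ of $\ln\et(G)$. It remains to compute $\ln Q_G(u_0,t)$ with error at most $2\delta m$.

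By Theorem~\ref{th:circle}(b), the zeros $\rho_j$ of $u\mapsto Q_G(u,t)$ have modulus one, and there are at most $2m$ of them. Hence
$$\ln Q_G(u_0,t)=\ln Q_G(0,t)-\sum_{k\geq1}\frac{u_0^k}k\sum_j\rho_j^{-k}.$$
If we stop after $N=\delta^{-6}$ terms, the error is at most $\frac{2m}{N(1-u_0)}=\delta m$. By Newton's identities, the first $N$ power sums can be computed from the coefficients of $u^0,\dots,u^N$ in $Q_G(u,t)$.

To find these coefficients, give each edge $e=vw$ a reference direction, and encode an orientation by signs $y_e$, where $y_e=1$ means $v\to w$. Let
$$\Phi(y)=\det\Bigg(I+\frac t2\sum_{e=vw}\big(\mathbf e_v-\mathbf e_w+y_e(\mathbf e_v+\mathbf e_w)\big)(\mathbf e_v-\mathbf e_w)^T\Bigg).$$
By Theorem~\ref{th:forest}, $\Phi(y)$ is the sum of $t^{|F|}$ over the forests of the orientation $y$. So by Lemma~\ref{lem:b}(a), the coefficient of $u^k$ in $Q_G(u,t)$ is
$$i^k\sum_{|S|=k}\ \prod_{v\in V}s_{d(v),|S_v|}\cdot2^{-m}\sum_{y\in\{\pm1\}^E}\sigma_S\,\Phi(y).$$
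Changing one variable $y_e$ is a rank one perturbation of the matrix, so $\Phi$ is affine in each variable. If $e$ has no half in $S$, then averaging over $y_e$ amounts to setting $y_e=0$. Thus the inner sum reduces to at most $2^k$ determinants with rational entries. There are at most $(2m)^k$ sets $S$, and the total running time is $m^{O(N)}=m^{O(\varepsilon^{-6})}$. We evaluate the logarithms with total error at most $\delta m$, and the overall error is at most $14\delta m\leq\varepsilon m$. \qed

\section{Concluding remarks}

We close by identifying the limit in the simplest case, and by showing that Theorems~\ref{th:BBC} and~\ref{th:main} do not extend to the whole circuit partition polynomial.

\subsection{Large girth graphs}

Short cycles increase the number of Eulerian orientations \cite{BBC}. On the number of tours they have the opposite effect.

\begin{Prop}
Let $(G_n)_n$ be connected Eulerian graphs with degrees at most $\Delta$, and suppose that $v(G_n)\to\infty$. Then
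$$\ln\et(G_n)=\sum_{v\in V(G_n)}\ln\big((d(v)-1)!!\big)-o(v(G_n))$$
if and only if, for every $g$, the graph $G_n$ has $o(v(G_n))$ cycles of length at most $g$.
\end{Prop}

\begin{proof}
Every closed trail contains a cycle. So if there are few short cycles, then all transition systems have at most $k_n$ trails for some $k_n=o(v(G_n))$. Apply Lemma~\ref{lem:merge} with $k=k_n$, and let first $n\to\infty$ and then $\delta\to0$.

Conversely, suppose that a subsequence has linearly many cycles of length at most $g$. As the degrees are bounded, linearly many of them are pairwise vertex-disjoint. In a uniform random transition system these cycles are closed trails independently of each other, each with probability at least $\Delta^{-g}$. In a tour none of them is, so the tours form an exponentially small fraction of the transition systems.
\end{proof}

\subsection{What goes wrong with many trails?}\label{sec:wrong}

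The circuit partition polynomial of an Eulerian graph is
$$J(G,x)=\sum_{\T}x^{c(\T)}.$$
Its linear coefficient is $\et(G)$, and $J(G,1)$ depends only on the degrees. Directing every trail in both possible ways shows that $J(G,2)=\eo(G)\prod_v(d(v)/2)!$. For large $x$, however, the polynomial detects optimal packings of cycles, and these are not local.

\begin{Prop}
There is a Benjamini--Schramm convergent sequence $(G_n)_n$ of $4$-regular graphs such that $\frac1{v(G_n)}\ln J(G_n,x)$ fails to converge for all sufficiently large $x$.
\end{Prop}

\begin{proof}
Let $H$ be a $3$-uniform $3$-regular hypergraph with $N$ vertices and $N$ hyperedges, whose incidence graph has girth $g$. For every hyperedge $f$ take an edge $f^0f^1$, which we call a \emph{spine}. For every vertex $v$ of $H$, with hyperedges $f_1,f_2,f_3$, add the edges $f_1^1f_2^0$, $f_2^1f_3^0$ and $f_3^1f_1^0$. Together with three spines they form a hexagon $C_v$. The resulting graph $G$ is $4$-regular on $2N$ vertices. If $g\to\infty$, then these graphs converge to the same tree-like union of hexagons, whatever the hypergraphs are.

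A cycle of $G$ of length less than $g/2$ projects to a subtree of the incidence graph. Hence it is the sum modulo $2$ of the hexagons $C_v$ over the set $U$ of vertices of $H$ in this subtree. No hyperedge meets $U$ three times, and $|U|-1$ hyperedges meet it twice. So $|U|+2$ hyperedges meet $U$ exactly once, and their spines lie on the cycle. Thus a short cycle contains at least four spines, unless it is one of the hexagons.

Let $\alpha(H)$ be the largest size of a vertex set that meets each hyperedge at most once. This is the largest number of edge-disjoint hexagons $C_v$. Let $c^*$ be the maximum of $c(\T)$. Choosing a cycle in each trail and counting spines, we get
$$\alpha(H)\leq c^*\leq\frac{N+\alpha(H)}4+o(N)\qquad(g\to\infty).$$
For $x\geq1$ we also have $x^{c^*}\leq J(G,x)\leq9^Nx^{c^*}$.

If the incidence graph is a large girth lift of $K_{3,3}$, then $\alpha(H)=N/3$. In the configuration model, on the other hand, the expected number of vertex sets of size $\beta N$ that meet each hyperedge at most once is
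$$\binom N{\beta N}\binom N{3\beta N}3^{3\beta N}\Big/\binom{3N}{3\beta N}.$$
At $\beta=1/3$ this is $(2^{4/3}/3+o(1))^N$. By continuity, it is still exponentially small at some $\beta<1/3$. For each fixed $g$ the random incidence graph has girth at least $g$ with probability bounded away from zero, see \cite{Wor}. So there are hypergraphs of arbitrarily large girth with $\alpha(H)\leq\beta N$. Interleaving the two families proves the claim for all $x$ with $x^{(1/3-\beta)/4}>9$.
\end{proof}

We do not know whether $\frac1{v(G)}\ln J(G,x)$ is estimable for every $0<x<2$. Our method uses the determinant supplied by the BEST theorem, and we know no substitute for it at non-integer values of $x$.

\end{document}
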